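\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\rms}[1]{\big[#1\big]_{\rm rms}}
\begin{document}
\title{On zero-temperature coherence in a disordered Fermi gas:
a bound to all orders in the interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golubev and Zaikin argued that a Gaussian environment, treated exactly,
dephases an electron in a disordered metal even at $T=0$, at a rate of first
order in the interaction $g^2$, and that one misses this rate by expanding
first. Here we decide the question for a Fermi gas with a short-range Ohmic
environment. We prove a bound on the exact many-electron evolution which holds
for every realization of disorder, at all times, and uniformly in the size of
the sample. In a metal it shows that a typical electron added near the Fermi
level stays in a pure state up to times $g^{-8/3}$, and that any exponential
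decay rate is at most of order $g^{11/3}$, both up to logarithms.
\end{abstract}

\maketitle

In a Comment \cite{GZC} on the work of Eriksen and Hedeg{\aa}rd (EH)
\cite{EH}, Golubev and Zaikin (GZ) defended their effective action \cite{GZ1}
for an electron in a fluctuating environment. Their main point was that the
Gaussian integral over the environment must be done exactly. The cancellation
of ``coth'' and ``tanh'' terms in first order, they argued, says nothing about
times at which the interaction multiplied by the time is of order one. At such
times they found a loss of coherence which persists at $T=0$, with a rate
$\alpha$ of first order in the interaction.

Most later work has disagreed with this conclusion. Aleiner, Altshuler and
Gershenson (AAG) \cite{AAG} found no such rate in perturbation theory, see also
\cite{AAV,CDMI}. Von Delft \cite{vD} and Marquardt {\it et al.} \cite{MDSA}
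removed it from the influence functional by restoring the recoil in the Pauli
factor. These calculations keep low orders of the interaction, in the
self-energy or in the exponent, and GZ answered that a decay with a rate linear
in the interaction can be invisible in first order \cite{GZ2}. Kirkpatrick and
Belitz \cite{KB} deduced the absence of dephasing in $d>2$ from a Ward identity,
but one term of that identity is estimated by power counting and its
cancellation is excluded as nongeneric. An exact solution is known for fermions
in a harmonic well coupled to a bath through their center of mass \cite{MG}.
The closest rigorous result known to us is that of Madsen, Nam, Spohn and Tran
\cite{MNST}. It gives the decay of the one-particle correlation function for a
clean lattice Fermi gas in $d\geq4$ at $T>0$, during a small fraction of the
collision time.

Here we will go beyond the time $1/\alpha$ with a controlled error. As GZ
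required, the environment will be eliminated exactly and the long-time evolution
will not be expanded. In addition we keep the whole interacting Fermi sea, so
that the Pauli factor is not frozen at its noninteracting value, and we do not
use classical paths. The outcome is an inequality, Eq.~(\ref{main}) below, which
excludes a first-order dephasing rate at $T=0$. It applies to environments with
short-range correlations. We return to this restriction at the end.

Let us first define the problem. The Hamiltonian is
\begin{equation}
H=\sum_{xy}h_{xy}c_x^\dagger c_y+\sum_k\omega_ka_k^\dagger a_k
+g\sum_xV_x\rho_x+\frac{g^2}{2}\sum_{xy}v_{xy}\rho_x\rho_y ,
\label{H}
\end{equation}
where
\begin{equation}
V_x=\sum_ku_{xk}(a_k+a_k^\dagger),\qquad \rho_x=c_x^\dagger c_x-n_{xx}.
\end{equation}
The index $x$ labels $N$ orbitals, including spin. The Hermitian matrix $h$ is
arbitrary. It contains the hopping, the impurity potential, any magnetic flux
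and the chemical potential. The matrix $n$ is the projector on the negative
eigenvalues of $h$; zero eigenvalues may be assigned to $n$ or to $1-n$. The
couplings $u_{xk}$ are real, and $v$ is real and symmetric with $v_{xx}=0$. We
choose units in which $\hbar=1$, $\|h\|\leq1$ and $0<\omega_k\leq1$, and take
$0<g\leq1$.

The environment is characterized by
\begin{equation}
J_{xy}(\omega)=\sum_{k:\,\omega_k=\omega}u_{xk}u_{yk},\qquad
j(\omega)=\max_x\sum_y|J_{xy}(\omega)| .
\end{equation}
We assume that the noise is at most Ohmic and that both interactions are of
short range:
\begin{equation}
\sum_{\omega'\leq\omega}j(\omega')\leq\omega^2\quad\text{for all }\omega>0,
\qquad \sum_y|v_{xy}|\leq1 .
\label{ohm}
\end{equation}
The number of oscillators is finite but arbitrary, so that a continuous spectrum
can be approximated as closely as one wishes. Throughout, $A\lesssim B$ means
$A\leq CB$ with a purely numerical constant $C$. Summation by parts in
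(\ref{ohm}) gives
\begin{equation}
\sum_\omega j(\omega)\leq1,\qquad
\sum_{\omega'\leq\omega}\frac{j(\omega')}{\omega'}\leq2\min(\omega,1),\qquad
\sum_\omega j(\omega)e^{-\omega|\tau|/2}\lesssim\frac{1}{(1+|\tau|)^2}.
\label{sums}
\end{equation}
For this model the noise term of the GZ action has, at $T=0$, the kernel
$g^2\sum_\omega J_{xy}(\omega)\cos\omega t$. Evaluating it on classical paths
gives $\alpha\propto g^2$. The question is therefore whether coherence survives
at $t\gg g^{-2}$.

Let $\Omega$ be any normalized ground state of $H$ in Fock space, $E_0$ its
energy, and $K=H-E_0\geq0$. We write $c^\dagger(f)=\sum_xf_xc_x^\dagger$, denote
its adjoint by $c(f)$, and denote the orbital $x$ by $e_x$. The exact evolution
will be compared with that generated by $\tilde h=h+g^2\Sigma$, where
\begin{equation}
\Sigma_{yx}=-\sum_\omega J_{xy}(\omega)
\left(\frac{1-2n}{\omega+|h|}\right)_{yx}-v_{xy}n_{yx}.
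\label{Sigma}
\end{equation}
This static exchange potential is Hermitian, and it is real if $h$ is real. The
norm of a Hermitian matrix does not exceed its largest absolute row sum (the
Schur test), so $\|\Sigma\|\leq3$.

Let $\phi_\lambda$ and $\varepsilon_\lambda$ be the orthonormal eigenvectors and
the eigenvalues of $\tilde h$. Fix $0<\eta\leq1/4$, put $L=\ln(1/\eta)$, and let
$M\geq1$ be the number of levels with $|\varepsilon_\lambda|\leq\eta$. We denote
by $\rms{z_\lambda}$ the root mean square of $z_\lambda$ over these $M$ levels.
The deviations from coherent propagation of an added electron and of an added
hole are
\begin{equation}
\delta^+_\lambda(t)=\big\|(e^{-iKt}-e^{-i\varepsilon_\lambda t})
c^\dagger(\phi_\lambda)\Omega\big\|,\qquad
\delta^-_\lambda(t)=\big\|(e^{-iKt}-e^{i\varepsilon_\lambda t})
c(\phi_\lambda)\Omega\big\| .
\end{equation}
These norms are taken in the Hilbert space of all electrons and oscillators.
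Apart from $M$, disorder will enter only through
\begin{equation}
\ell_x=\left(\frac{1}{|h|+g}\right)_{xx}\geq\frac12,\qquad
\Lambda=\frac1N\sum_x\ell_x^3 .
\end{equation}

Our result is the following. {\it Under the conditions (\ref{ohm}), for every
$h$, every ground state and all real $t$,}
\begin{equation}
\rms{\delta^\pm_\lambda(t)}\lesssim\Gamma\left(|t|+\frac L\eta\right),\qquad
\Gamma=g\eta+g^2(\eta+g^{3/2})\sqrt{\frac{N\Lambda}{M}} .
\label{main}
\end{equation}
{\it Moreover, the levels above the Fermi energy are nearly empty:}
\begin{equation}
\rms{\theta(\varepsilon_\lambda-\eta/2)\,\|c(\phi_\lambda)\Omega\|}
\lesssim\frac{\Gamma L}{\eta}.
\label{step}
\end{equation}

To see what this means, choose $\eta=g^{5/3}$ with $g$ small. We call the sample
a metal if
\begin{equation}
M\gtrsim N\eta,\qquad \Lambda\lesssim L^3 .
\label{metal}
\end{equation}
Constants in estimates for a metal may depend on those in (\ref{metal}). Since
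$\|\tilde h-h\|\leq3g^2\ll\eta$, the first condition holds if the density of
states of $h$ at the Fermi level, smoothed over a width of order $\eta$, is
bounded below. The second holds if the local density of states near the Fermi
level, smoothed over a width $g$, has a bounded third moment. Both are
conditions on the noninteracting problem. For a metal Eq.~(\ref{main}) gives
\begin{equation}
\Gamma\lesssim g^{8/3}L^{3/2},\qquad
\rms{\delta^\pm_\lambda(t)}\lesssim gL^{5/2}+g^{8/3}L^{3/2}|t| .
\label{mainmetal}
\end{equation}
At the time $t\sim g^{-2}$, when coherence should be lost according to GZ, the
error is only of order $g^{2/3}L^{3/2}$. Note also that $\eta\gg g^2$, so the
energy window contains wave packets much shorter in duration than $1/\alpha$.

We now turn to the proof. It starts from the equation of motion
\begin{equation}
[K,c^\dagger(f)]=c^\dagger(hf)+gX(f),\qquad
X(f)=\sum_xf_xc_x^\dagger(V_x+gq_x),\qquad q_x=\sum_yv_{xy}\rho_y .
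\label{eom}
\end{equation}
Applying it to $\Omega$ we find
\begin{equation}
(K-\varepsilon_\lambda)c^\dagger(\phi_\lambda)\Omega=R\phi_\lambda,\qquad
Rf\equiv gX(f)\Omega-g^2c^\dagger(\Sigma f)\Omega .
\label{R}
\end{equation}
The vector $R\phi_\lambda$ is of order $g$, but almost all of it lies at high
energies. Let $P_E$ be the spectral projector on $K\leq E$. We will show that for
$0<E\leq1$
\begin{equation}
\rms{\|P_ER\phi_\lambda\|}\lesssim
gE+g^2(E+g^{3/2})\sqrt{\frac{N\Lambda}{M}},\qquad
\|R\phi_\lambda\|\lesssim g .
\label{key}
\end{equation}
This takes four steps, and a fifth step then gives (\ref{main}) and
(\ref{step}). The Hamiltonian has a discrete spectrum, and all vectors below lie
in the domain of every power of the oscillator energy, so the manipulations with
$a_k$ are legitimate.

The {\it first step} is to obtain norm estimates which do not grow with $N$. We
use the standard inequality $A^\dagger A\leq\{A^\dagger,A\}$. If $B_x$ are
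commuting Hermitian oscillator operators and $A=\sum_xf_xB_xc_x^\dagger$, then
$\{A^\dagger,A\}=\sum_x|f_x|^2B_x^2$. Hence
\begin{equation}
\|A\Psi\|^2+\|A^\dagger\Psi\|^2=\sum_x|f_x|^2\|B_x\Psi\|^2 .
\label{car}
\end{equation}
For the direct interaction we have $\|q_x\|\leq1$,
$\{q_xc_x,c_x^\dagger q_x\}=q_x^2$ and, for $x\neq y$,
$\{q_xc_x,c_y^\dagger q_y\}=-v_{xy}c_y^\dagger(q_x+q_y+v_{xy})c_x$. The Schur
test then gives
\begin{equation}
\Big\|\sum_xf_xc_x^\dagger q_x\Big\|\leq2\|f\| .
\label{Y}
\end{equation}

The oscillators are controlled by the pull-through formula, familiar from
nonrelativistic quantum electrodynamics \cite{BFS}. Integrating the relation
$a_kK=(K+\omega_k)a_k+g\sum_yu_{yk}\rho_y$ we get, for $\sigma\geq0$,
\begin{equation}
a_ke^{-\sigma K}=e^{-\sigma(K+\omega_k)}a_k
-g\sum_yu_{yk}\int_0^\sigma d\tau\,e^{-\tau(K+\omega_k)}\rho_y
e^{-(\sigma-\tau)K}.
\label{pull}
\end{equation}
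Applied to $\Omega$ with $\sigma\to\infty$, this becomes
\begin{equation}
a_k\Omega=-g\sum_yu_{yk}\int_0^\infty d\tau\,e^{-\tau(K+\omega_k)}\rho_y\Omega .
\label{aOmega}
\end{equation}

Let us call a {\it chain} any vector obtained by applying to $\Omega$, in any
order, factors $e^{-\sigma K}$ with $\sigma\geq0$ and operators of three kinds.
These are purely fermionic operators $F$, with weight $\|F\|$; sums
$\sum_xw_xV_x$, with weight $\sum_x|w_x|$; and sums $\sum_xw_xV_xc_x^\dagger$ or
their adjoints, with weight $\|w\|$. We claim that {\it if at most three factors
contain $V$, then}
\begin{equation}
\|\text{chain}\|\lesssim\text{product of the weights}.
\label{chain}
\end{equation}

We use induction in the number $m$ of factors containing $V$. The case $m=0$ is
obvious. Let $\Psi$ be a chain with $m$ such factors, and let
$b_z=\sum_ku_{zk}a_k$. Since $[b_z,b_z^\dagger]\leq1$, we have
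$\|V_z\Psi\|\leq2\|b_z\Psi\|+\|\Psi\|$. Commute $b_z$ to the right using
(\ref{pull}), and finally (\ref{aOmega}). Put
$D_{zy}(\tau)=\sum_\omega J_{zy}(\omega)e^{-\omega\tau}$, where $\tau$ is the
total imaginary time passed so far. Two kinds of terms appear. In the first an
operator $-g\sum_yD_{zy}(\tau)\rho_y$ is inserted into the chain. The norms of
these insertions integrate over $0<\tau<\infty$ to at most $2g$, by
(\ref{sums}). In the second, $V_x$ in one of the factors is replaced by the
number $D_{zx}(\tau)$. As $|D_{zx}|\leq1$, this leaves a fermionic factor of no
larger weight. All these terms obey (\ref{chain}) by the induction hypothesis,
and hence so does $V_z\Psi$, uniformly in $z$. One more factor containing $V$ is
now handled by the triangle inequality or by (\ref{car}). Further factors
without $V$ are bounded by their norms. This proves (\ref{chain}).

By (\ref{Y}), $X(w)$ is a sum of allowed factors of total weight
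$\lesssim\|w\|$. In particular, the second inequality in (\ref{key}) holds.

The {\it second step} is the exact elimination of the environment. Write
$A(\tau)=e^{\tau K}Ae^{-\tau K}$, and let ${\bf T}$ put later imaginary times to
the left, with the usual fermionic signs. A vector
$P_E{\bf T}[\cdots]\Omega$ equals $P_Ee^{\tau_1K}$ applied to a chain, where
$\tau_1$ is the latest time. The first factor has norm at most
$\max(1,e^{E\tau_1})$.

Multiply (\ref{pull}) from the right by $e^{\sigma K}P_E$, let $\sigma\to\infty$
and take the adjoint. For $\omega_k>2E$ the first term disappears, and
\begin{equation}
P_Ea_k^\dagger=-g\sum_yu_{yk}\int_0^\infty d\tau\,e^{-\omega_k\tau}
P_E\rho_y(\tau).
\label{Pa}
\end{equation}
Let $V_x^<$ be the part of $V_x$ with $\omega_k\leq2E$. For all other modes we
use (\ref{aOmega}) and (\ref{Pa}), and arrive at the identity
\begin{equation}
P_EX(e_x)\Omega=P_EV_x^<c_x^\dagger\Omega
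-g\sum_y\int_{-\infty}^\infty d\tau\,W_{xy}(\tau)\,
P_E{\bf T}[\rho_y(\tau)c_x^\dagger(0)]\Omega ,
\label{gauss}
\end{equation}
\begin{equation}
W_{xy}(\tau)=\sum_{\omega>2E}J_{xy}(\omega)e^{-\omega|\tau|}
-v_{xy}\delta(\tau+0).
\end{equation}
This is the operator form of the Gaussian integration.

The remaining slow modes have little weight. By (\ref{aOmega}) and (\ref{sums}),
the annihilation part of $V_x^<$ applied to $\Omega$ has norm at most $4gE$. Its
commutator with the creation part is at most $4E^2$. Thus
$\|V_x^<\Omega\|\leq10E$, and (\ref{car}) gives
\begin{equation}
\Big\|\sum_xf_xV_x^<c_x^\dagger\Omega\Big\|\leq10E\|f\| .
\label{soft}
\end{equation}

The {\it third step}, where the Pauli principle enters, is Wick's theorem with a
bound on the remainder. Define
\begin{equation}
G(\tau)=\big[\theta(\tau)(1-n)-\theta(-\tau)n\big]e^{-|\tau||h|},\qquad
p_x(\tau)=\big\|e^{-|\tau||h|}e_x\big\|^2,
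\end{equation}
and, for a given pair $x,y$,
\begin{equation}
s=\frac{1}{E+g},\qquad \kappa^2=\frac{\ell_x+\ell_y}{s},\qquad p=p_x+p_y .
\end{equation}
We will prove that
\begin{equation}
\big\|P_E{\bf T}[\rho_y(\tau)c_x^\dagger(0)]\Omega
-G_{yx}(\tau)P_Ec_y^\dagger\Omega\big\|\lesssim
\begin{cases}
\kappa^3+E|\tau|\,p_x^{1/2}(\tau), & |\tau|\leq s/2,\\[2pt]
\kappa\,e^{E|\tau|}, & |\tau|>s/2 .
\end{cases}
\label{wick}
\end{equation}

Since $gs\leq1$, we have
$\int_0^{2s}p_x\,d\tau\leq e^4\int_0^\infty e^{-2g\tau}p_x\,d\tau=e^4\ell_x/2$.
The function $p$ decreases with $|\tau|$. Together with the Cauchy--Schwarz
inequality this yields
\begin{equation}
p^{1/2}(s/2)\lesssim\kappa,\qquad
g\int_0^{2s}p^{1/2}\,d\tau\lesssim\kappa,\qquad
g\int_0^{2s}p\,d\tau\lesssim\kappa^2 .
\label{p}
\end{equation}
We also note that $\kappa^2\geq1/s\geq g$, and hence $g\leq\kappa$.

Call the fields $c^\dagger((1-n)w)$ and $c(nw)$ raising, and their adjoints
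lowering. Inside a ${\bf T}$-product we move a raising field from its time
$\tau_0$ up to the time $s$, and a lowering field down to $-s$. At the
intermediate time $\sigma$ its wave function $w$ is replaced by
$w_\sigma=e^{-|\sigma-\tau_0||h|}w$. With this choice the term with $h$ in
(\ref{eom}) cancels, and the derivative of the field with respect to $\sigma$ is
$gX(w_\sigma)(\sigma)$ or $-gX(w_\sigma)^\dagger(\sigma)$. Integrating this
derivative expresses the original product exactly as a sum of terms of three
types:

(i) the field stands at the boundary $\pm s$;

(ii) the field is replaced by a vertex $gX(w_\sigma)$ or $gX(w_\sigma)^\dagger$,
integrated over $\sigma$;

(iii) the field is absorbed by an operator whose time it crosses. That operator
is then replaced by its commutator with the field (anticommutator, if the
operator is odd), which is the jump of the ${\bf T}$-product.

Let us do this first for the two parts of $c_x^\dagger(0)$. Using
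$[\rho_y,c^\dagger(w)]=w_yc_y^\dagger$ we obtain
\begin{equation}
{\bf T}[\rho_y(\tau)c_x^\dagger(0)]=\theta(s-|\tau|)\,G_{yx}(\tau)
c_y^\dagger(\tau)+{\bf T}[\rho_y(\tau)\chi],
\label{first}
\end{equation}
\begin{equation}
\chi=c^\dagger(G(s)e_x)(s)-c^\dagger(G(-s)e_x)(-s)
-g\int_{-s}^sd\sigma\,X(G(\sigma)e_x)(\sigma).
\end{equation}
By (\ref{p}) the total weight of $\chi$ is $\lesssim\kappa$. For $|\tau|>s/2$ we
also have $|G_{yx}(\tau)|\leq p_x^{1/2}(\tau)\lesssim\kappa$. Since $Es\leq1$,
the second line of (\ref{wick}) follows from (\ref{chain}).

Now let $|\tau|\leq s/2$. We have
$P_Ec_y^\dagger(\tau)\Omega=P_Ee^{\tau K}c_y^\dagger\Omega$ and
$\|P_E(e^{\tau K}-1)\|\lesssim E|\tau|$. So the first term of (\ref{first})
accounts for the term $E|\tau|p_x^{1/2}$ in (\ref{wick}), and it remains to show
that $\|P_E{\bf T}[\rho_y(\tau)\chi]\Omega\|\lesssim\kappa^3$.

Because $n_{yy}$ has been subtracted, $\rho_y$ is a sum of four products
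$\pm\gamma\gamma'$ of raising or lowering fields, with wave functions $ne_y$ or
$(1-n)e_y$, in which no lowering field stands to the left of a raising one. We
move $\gamma$ first and $\gamma'$ second. The two are never contracted with each
other. Indeed, a raising $\gamma$ moves away from $\gamma'$, while a lowering
$\gamma$ is followed by a lowering $\gamma'$, with which it anticommutes. Fields
already at the boundary are not crossed. Hence a field can be absorbed only by a
vertex created earlier.

The anticommutator of a field with wave function $w'$ and $X(w)$ or
$X(w)^\dagger$ has two parts. The part containing $V$ is either zero or
$\sum_zw_z\bar w'_zV_z$ or its adjoint. It has weight at most $\|w\|\|w'\|$ and
commutes with all fields. The other part is fermionic and has norm at most
$4g\|w\|\|w'\|$, by (\ref{Y}). In every term the three original fields are
therefore distributed among objects of the following four kinds.

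(a) A field at the boundary. It has traveled for a time at least $s/2$, and its
weight is at most $p^{1/2}(s/2)\lesssim\kappa$.

(b) A vertex which has absorbed nothing. Its integrated weight is
$\lesssim g\int_0^{2s}p^{1/2}d\sigma\lesssim\kappa$.

(c) A vertex which has absorbed one field. If the two fields started at the
times $\tau_a$ and $\tau_b$, each equal to $0$ or $\tau$, its integrated weight
is
\begin{equation}
\lesssim g\int_{-s}^sd\sigma\,p^{1/2}(\sigma-\tau_a)\,p^{1/2}(\sigma-\tau_b)
\lesssim g\int_0^{2s}p\,d\sigma\lesssim\kappa^2 .
\end{equation}

(d) A vertex which has absorbed two fields. Only its fermionic part contributes,
with an extra factor $g$, and the weight is
$\lesssim g\kappa^2\leq\kappa^3$.

Thus each of the three fields costs a factor $\kappa$, whatever happens to it.
The number of terms is bounded, and each has at most three factors containing
$V$. Eq.~(\ref{chain}) now completes the proof of (\ref{wick}). This is the
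usual phase space argument for a Fermi liquid \cite{Lutt}, here in the form of
an inequality in the exact ground state.

The {\it fourth step} is to insert (\ref{wick}) into (\ref{gauss}). The integral
$-\int d\tau\,W_{xy}(\tau)G_{yx}(\tau)$ equals $\Sigma_{yx}$ with the frequencies
$\omega\leq2E$ omitted. By (\ref{sums}), the absolute values of the omitted terms
add up over $y$ to at most $4E$. Up to this error, the terms linear in
$c^\dagger$ cancel in (\ref{R}). We write
\begin{equation}
P_ERe_x=gP_EV_x^<c_x^\dagger\Omega+g^2r_x
\label{rdef}
\end{equation}
and estimate $r_x$. For $\omega>2E$ we have
$e^{-\omega|\tau|}e^{E|\tau|}\leq e^{-\omega|\tau|/2}$. So we introduce
\begin{equation}
{\cal D}_{xy}(\tau)=\sum_\omega|J_{xy}(\omega)|e^{-\omega|\tau|/2},\qquad
Q_{xy}=|v_{xy}|+\int d\tau\,{\cal D}_{xy}(\tau)
+s\int_{|\tau|>s/2}d\tau\,{\cal D}_{xy}(\tau).
\end{equation}
The matrix $Q$ is symmetric, and its row sums are $\lesssim1$ by (\ref{sums}).
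Since $\ell_x\geq1/2$, both $\kappa^3$ and $\kappa/s$ are
$\lesssim s^{-3/2}(\ell_x^{3/2}+\ell_y^{3/2})$. The remaining term of
(\ref{wick}) contributes
\begin{equation}
\lesssim E\int_0^{s/2}\frac{\tau\,p_x^{1/2}(\tau)}{(1+\tau)^2}\,d\tau
\lesssim E\,\ell_x^{1/2},
\end{equation}
by the Cauchy--Schwarz inequality. Finally, $s^{-3/2}\lesssim E+g^{3/2}$ for
$E\leq1$. Collecting these estimates and using the Schur test for $Q$, we find
\begin{equation}
\|r_x\|\lesssim(E+g^{3/2})\Big(\ell_x^{3/2}+\sum_yQ_{xy}\ell_y^{3/2}\Big),
\qquad \sum_x\|r_x\|^2\lesssim(E+g^{3/2})^2N\Lambda .
\end{equation}
The $\phi_\lambda$ are orthonormal, so
$\sum_\lambda\|\sum_x\phi_\lambda(x)r_x\|^2\leq\sum_x\|r_x\|^2$. Together with
(\ref{soft}) and (\ref{rdef}) this proves (\ref{key}).

Real time appears only in the {\it fifth step}. For real $z$ we have
$|e^{-izt}-e^{-i\varepsilon t}|\leq\min(|t||z-\varepsilon|,2)$. Also
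$|z-\varepsilon_\lambda|\geq z/2$ if $z>2\eta$ and
$|\varepsilon_\lambda|\leq\eta$. Hence (\ref{R}) implies
\begin{equation}
\delta^+_\lambda(t)\leq|t|\,\|P_{2\eta}R\phi_\lambda\|
+4\,\|K^{-1}(1-P_{2\eta})R\phi_\lambda\| .
\label{last}
\end{equation}
By (\ref{key}) the first norm is $\lesssim\Gamma$ in root mean square. In the
second norm we divide the range $2\eta<K\leq1$ into $\lesssim L$ dyadic
intervals. The right-hand side of the first inequality in (\ref{key}), divided
by $E$, decreases with $E$. Each interval therefore contributes
$\lesssim\Gamma/\eta$. The range $K>1$ contributes $\lesssim g\leq\Gamma/\eta$.
This proves (\ref{main}) for electrons.

The transformation $c_x\leftrightarrow c_x^\dagger$, $a_k\to-a_k$ preserves the
form of (\ref{H}) up to a constant. It replaces $h$ by $-h^T$ and $\tilde h$ by
$-\tilde h^T$, and leaves $\ell_x$ unchanged. This gives (\ref{main}) for holes.
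It also shows that the vector
$R'_\lambda=(K+\varepsilon_\lambda)c(\phi_\lambda)\Omega$ obeys (\ref{key}). For
$\varepsilon_\lambda\geq\eta/2$ we have
\begin{equation}
\|c(\phi_\lambda)\Omega\|\leq\frac2\eta\,\|P_{2\eta}R'_\lambda\|
+\|K^{-1}(1-P_{2\eta})R'_\lambda\| ,
\end{equation}
and the same dyadic sum yields (\ref{step}). The proof is complete.

Let us now see what follows for the quantities discussed by EH and GZ. EH studied
the propagator on one branch of the Keldysh contour. Its exact counterpart is
$A_\lambda(t)=\langle\Omega|\{e^{iKt}c(\phi_\lambda)e^{-iKt},
c^\dagger(\phi_\lambda)\}|\Omega\rangle$. Expanding the squared norms gives
\begin{equation}
1-{\rm Re}\big[e^{i\varepsilon_\lambda t}A_\lambda(t)\big]
=\tfrac12\big[\delta^+_\lambda(t)^2+\delta^-_\lambda(t)^2\big].
\end{equation}
Consequently the mean $\bar A(t)$ of $|A_\lambda(t)|$ over the $M$ levels
satisfies
\begin{equation}
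1-\bar A(t)\lesssim\Gamma^2(|t|+L/\eta)^2 .
\label{A}
\end{equation}
Suppose that in a metal the amplitude decays exponentially,
$\bar A(t)\leq e^{-t/2\tau_\varphi}$, for $t\geq L/\eta$. At $t=L/\eta$ the
right-hand side of (\ref{A}) is small, and we find
\begin{equation}
\frac{1}{\tau_\varphi}\lesssim\frac{\Gamma^2L}{\eta}\lesssim g^{11/3}L^4 .
\label{rate}
\end{equation}
This is much smaller than $\alpha\propto g^2$.

GZ objected that one branch of the contour has little physical meaning and that
the density matrix is needed \cite{GZC}. Since (\ref{main}) controls the full
state vector, it covers the density matrix as well. Inject an electron at the
orbital $x$ through an energy filter $\Phi$, with $|\Phi|\leq1$ and support in
$[\eta/2,\eta]$. Its wave function is the unit vector $f$ along
$\Phi(\tilde h)e_x$. Put $f_t=e^{-i\tilde ht}f$ and
$\Psi_t=e^{-iKt}c^\dagger(f)\Omega$. Let $\varrho(t)$ and $\varrho_\Omega$ be the
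one-electron density matrices of $\Psi_t$ and $\Omega$.

For unit vectors $w$ and $w'$, use
$c(w)c^\dagger(f_t)=\langle w|f_t\rangle-c^\dagger(f_t)c(w)$ in the expectation
of $c^\dagger(w')c(w)$ in the state $c^\dagger(f_t)\Omega$. This gives
$\langle w|\varrho_\Omega|w'\rangle+\langle w|f_t\rangle\langle f_t|w'\rangle$
plus three terms, each at most $\|c(f_t)\Omega\|$ in modulus. Therefore, in
operator norm,
\begin{equation}
\big\|\varrho(t)-\varrho_\Omega-|f_t\rangle\langle f_t|\big\|
\leq2\|\Psi_t-c^\dagger(f_t)\Omega\|+3\|c(f_t)\Omega\| .
\label{dm}
\end{equation}
We average the square of (\ref{dm}) over $x$ with the injection probabilities
$\|\Phi(\tilde h)e_x\|^2/M_\Phi$, where $M_\Phi={\rm tr}\,|\Phi(\tilde h)|^2$.
The sum over $x$ can be rewritten as a sum over $\lambda$, and (\ref{main}) and
(\ref{step}) give
\begin{equation}
\Big(\overline{\big\|\varrho(t)-\varrho_\Omega-|f_t\rangle\langle f_t|\big\|^2}
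\Big)^{1/2}\lesssim\sqrt{\frac{M}{M_\Phi}}\;\Gamma\left(|t|+\frac L\eta\right).
\end{equation}
If the filter passes a finite fraction of the window, the added electron in a
metal thus remains in the pure state $f_t$ for $|t|\ll g^{-8/3}L^{-3/2}$. All
partial waves which make up $f_t$ keep their relative phases. To this accuracy
the only effect of the interaction is elastic scattering by the potential
(\ref{Sigma}), in agreement with the picture of AAG. As EH and von Delft
anticipated, the Pauli factor $1-2n$ in (\ref{Sigma}) refers to the intermediate
state after the recoil, and the denominator $\omega+|h|$ never vanishes.

A simple example shows how this differs from a first-order calculation. To
illustrate the danger of expanding, GZ used the function
$(1+\alpha t)e^{-\alpha t}$ \cite{GZ2}. It has no term of first order in
$\alpha$, and yet it decays in a time $1/\alpha$. No first-order calculation can
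exclude such behavior. Eq.~(\ref{A}) does exclude it for $\bar A(t)$: at
$t=1/\alpha$ the left-hand side would be $1-2/e$, which in a metal forces
$\alpha\lesssim\Gamma\ll g^2$. The reason is that we have moved the electron
fields only through imaginary times of order $1/g$ or less, and have bounded the
remainder. Since $K\geq0$, this suffices to control the low-energy part of
$R\phi_\lambda$, and hence the evolution over much longer real times.

Finally, let us state what has not been proved. The bound does not show that
$\tau_\varphi$ is infinite at fixed $g$, and we do not claim that the exponents
are optimal. It is an estimate in mean square over the states near the Fermi
level. It does not give the relative accuracy of a small quantity such as the
weak localization correction to the conductivity. The conditions (\ref{ohm})
also exclude the long-range tail of Nyquist noise, and the bound is useful only
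at weak coupling, so the screened Coulomb model of Ref.~\cite{GZ1} is not covered
as it stands. However, the $T=0$ rate of GZ is dominated by the highest
frequencies \cite{vD}, and their argument that the noise term cannot be
compensated \cite{GZ2} makes no use of the long-range tail. It would apply
equally to the Hamiltonian (\ref{H}), for which its conclusion fails.

Summarizing, we have eliminated a short-range Ohmic environment exactly, kept the
interacting Fermi sea, and bounded the loss of coherence at all times, uniformly
in the size of the sample. In a metal at $T=0$ a typical electron near the Fermi
level remains coherent up to times $g^{-8/3}$, apart from logarithms, which is
far beyond $1/\alpha\sim g^{-2}$. For such environments the absence of a
first-order dephasing rate is a property of the exact dynamics.

\begin{thebibliography}{99}
\bibitem{GZC} D. S. Golubev and A. D. Zaikin, {\it Comment on ``On loss of
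quantum coherence in an interacting Fermi gas''}, arXiv preprint (October 1998).
\bibitem{EH} K. A. Eriksen and P. Hedeg{\aa}rd, cond-mat/9810297.
\bibitem{GZ1} D. S. Golubev and A. D. Zaikin, Phys. Rev. B {\bf 59}, 9195
(1999); cond-mat/9712203.
\bibitem{AAG} I. L. Aleiner, B. L. Altshuler and M. E. Gershenson, Waves in
Random Media {\bf 9}, 201 (1999).
\bibitem{AAV} I. L. Aleiner, B. L. Altshuler and M. G. Vavilov, J. Low Temp.
Phys. {\bf 126}, 1377 (2002).
\bibitem{CDMI} D. Cohen, J. von Delft, F. Marquardt and Y. Imry,
arXiv:0909.1441.
\bibitem{vD} J. von Delft, Int. J. Mod. Phys. B {\bf 22}, 727 (2008);
cond-mat/0510563.
\bibitem{MDSA} F. Marquardt, J. von Delft, R. A. Smith and V. Ambegaokar, Phys.
Rev. B {\bf 76}, 195331 (2007).
\bibitem{GZ2} D. S. Golubev and A. D. Zaikin, cond-mat/0208140, Secs. III--V.
\bibitem{KB} T. R. Kirkpatrick and D. Belitz, Phys. Rev. B {\bf 65}, 195123
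(2002); cond-mat/0111398.
\bibitem{MG} F. Marquardt and D. S. Golubev, quant-ph/0305098 and
cond-mat/0409401.
\bibitem{MNST} P. S. Madsen, P. T. Nam, H. Spohn and M.-B. Tran,
arXiv:2605.13499.
\bibitem{BFS} V. Bach, J. Fr\"ohlich and I. M. Sigal, Adv. Math. {\bf 137}, 299
(1998).
\bibitem{Lutt} J. M. Luttinger, Phys. Rev. {\bf 121}, 942 (1961).
\end{thebibliography}

\end{document}
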